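\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[round]{natbib}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\xhdr}[1]{\vspace{2mm}\noindent{\bf #1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vbar}{\overline{v}}
\newcommand{\Wbar}{\overline{W}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}

\title{Liquid Welfare under Budget and ROI Constraints:\\ A Short Proof via Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the efficiency of autobidders that compete in a repeated auction under budget and return-on-investment constraints. Lucier, Pattathil, Slivkins and Zhang designed a bidding algorithm that, when used by all agents in any core auction, collects half of the optimal ex-ante liquid welfare up to an additive error. We give a short, self-contained proof of this theorem. It follows one nonnegative quantity per agent and bounds the growth of its square in a single round, so it needs neither a decomposition of time into intervals nor a concentration inequality. For $n$ agents and $T$ rounds, with the other parameters fixed and the learning rates tuned as in the original theorem, the error improves from $O(n\sqrt{T\log (nT)})$ to $O(n\sqrt{T})$. We also show that the original statement needs a lower bound on one learning rate, and we determine the exact order of that bound.
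\end{abstract}

\section{Introduction}

Advertisers on large platforms usually delegate bidding to an algorithm. They specify a budget and a target return on investment (ROI), and an \emph{autobidder} adjusts their bids over a long sequence of auctions. The competitors are autobidders too, and the resulting dynamics need not settle down. Equilibria can be PPAD-hard to find \citep{CKK21}, and natural bidding dynamics can be chaotic \citep{AGPS26}. One therefore wants efficiency guarantees that do not presuppose convergence.

\citet{GLLLS23} obtained such a guarantee for budget constraints. \citet{LPSZ24}, henceforth LPSZ, obtained one for budget and ROI constraints together. Their main theorem says that if all agents run their algorithm, the expected \emph{liquid welfare} is at least half of the optimum, up to a sublinear error. The proof follows each agent's bid as it moves back and forth across a threshold. It cuts time into intervals at the crossings, treats rounds near the threshold separately, and uses a martingale tail bound to control the dependence between the intervals and the benchmark.

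\xhdr{Our contributions.}
We prove the theorem without these steps, for the same algorithm, auctions, value distributions and benchmark (Theorem~\ref{thm:main}). The whole argument is in Section~\ref{sec:proof}, including the proof that the algorithm respects its constraints. It invokes no earlier result, gives explicit constants, allows larger learning rates, and removes a logarithmic factor from the error.

One point in the original statement needs correction. LPSZ bound the learning rates only from above. Their algorithm starts with cautious bids, and if the budget learning rate is very small, it stays cautious long enough to violate the stated bound. Our theorem covers all positive learning rates up to a constant, and carries an explicit start-up term. It yields the LPSZ bound whenever the budget learning rates are $\Omega(1/\sqrt{T\log T})$, which includes the rate displayed in their theorem (Corollary~\ref{cor:lpsz}). For every smaller order of magnitude, that bound is false (Proposition~\ref{prop:lower}).

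\xhdr{Our techniques.}
We credit each agent with the value it wins, plus its own bid on whatever part of its benchmark allocation it misses. The second part, summed over agents, is at most the revenue. The key observation is that an agent whose credit lags behind the benchmark has also underspent its budget, and so it bids high. A high bid earns the full benchmark credit whether it wins or loses. The lag thus behaves like a queue whose drift is nonpositive whenever it is nonempty, and its expectation stays $O(\sqrt{T})$.

The ingredients have precedents. Charging lost welfare to revenue is standard in equilibrium analysis \citep{ABM19,BCHIL21}, and \citet{GLLLS23} applied it to pacing dynamics in core auctions. The reading of the multipliers as accumulated slack, and the fact that the algorithm never violates a constraint, are due to LPSZ. Squaring a queueing recursion is a classical device \citep{Lindley52,Kingman62,Neely10}. What we add is the choice of the lag as the quantity to analyze. Appendix~\ref{app:comparison} compares the two proofs step by step.

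\section{Further Discussion of Related Work}

\noindent{\bf Online bidding.}
The budget update studied here descends from \citet{BG19}. \citet{BBF24} analyze a related rule that takes the smaller of a budget-paced and an ROI-paced bid, from the viewpoint of a single bidder. \citet{FKKMT26} prove budget feasibility of a different, primal update by writing it as a convex combination; our proof of Lemma~\ref{lem:alg} has the same form. LPSZ also prove individual regret bounds, which we do not revisit.

\xhdr{Equilibrium analysis.}
Liquid welfare was introduced by \citet{DPL14}. The factor $\frac12$ for equilibria of truthful auctions is due to \citet{ABM19} and \citet{BCHIL21}. Recent work treats pacing equilibria of more general mechanisms \citep{AK26} and coarse correlated equilibria with budgets \citep{KST26}. These results do not apply to the dynamics considered here.

\xhdr{Welfare of learning dynamics.}
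The closest proofs are those of LPSZ and, for budgets alone, \citet{GLLLS23}. Both combine an interval decomposition with a high-probability event, and we know of no other proof of the LPSZ theorem. \citet{FT23} allow arbitrary learning algorithms and adversarial values in budgeted first-price auctions. They assume a utility guarantee for each bidder and obtain a weaker approximation ratio.

\section{Model and Preliminaries}

We use the model of LPSZ. There are $n$ agents and $T$ rounds. The value profiles $\bv_t=(v_{1,t},\dots,v_{n,t})$ are drawn independently across rounds from a distribution $F$ on $[0,\vbar]^n$, which may correlate the agents arbitrarily. In round $t$, agent $k$ bids $b_{k,t}\in[0,\vbar]$, receives $x_{k,t}\in[0,1]$ and pays $p_{k,t}\ge0$. It has a budget $\rho_kT$, where $\rho_k>0$, and an ROI parameter $\gamma_k\geq1$. Its cumulative scaled value and cumulative payment are
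\[
V_{k,t}=\frac{1}{\gamma_k}\sum_{\tau\le t}v_{k,\tau}\,x_{k,\tau},
\qquad
P_{k,t}=\sum_{\tau\le t}p_{k,\tau}.
\]
The budget constraint is $P_{k,T}\le\rho_kT$ and the ROI constraint is $P_{k,T}\le V_{k,T}$. We write $z^+=\max\{z,0\}$.

\xhdr{Auctions.}
The allocation in each round belongs to a downward-closed set $X\subseteq[0,1]^n$ and is chosen by a \emph{core auction}, such as a first-price or second-price auction. We use only two of the defining properties of a core auction:
\begin{align}
p_{k,t}&\le b_{k,t}\,x_{k,t} &&\text{for all }k\in[n], \label{eq:IR}\\
\sum_{k\in S}b_{k,t}\,(y_k-x_{k,t})&\le\sum_{k\notin S}p_{k,t} &&\text{for all }S\subseteq[n]\text{ and }\by\in X. \label{eq:core}
\end{align}
By linearity, \eqref{eq:core} also holds for all $\by$ in the closed convex hull $\overline{X}$ of $X$. The auction may use fresh randomness in each round, provided that both properties hold for every realization.

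\xhdr{Liquid welfare.}
The liquid value of agent $k$ is $W_k=\min\{\rho_kT,\,V_{k,T}\}$. The auction and the bidding algorithms together define a possibly randomized map $\Phi$ from value sequences to allocation sequences. Its expected liquid welfare is $W(\Phi,F)=\E[\sum_kW_k]$. The benchmark is the \emph{ex-ante liquid welfare} of a measurable allocation rule $\by:[0,\vbar]^n\to\overline{X}$:
\[
\Wbar(\by,F)=T\sum_{k\in[n]}m_k,
\qquad\text{where}\quad
m_k=\min\Big\{\rho_k,\ \tfrac{1}{\gamma_k}\,\E_{\bv\sim F}[v_k\,y_k(\bv)]\Big\}.
\]
The best such benchmark dominates the expected optimum in hindsight. Indeed, for any map $\Psi$ from value sequences to $X^T$, the rule $\by(\mathbf{u})=\frac1T\sum_t\E[\Psi_t\mid\bv_t=\mathbf{u}]$ gives each agent the same expected total value as $\Psi$. Jensen's inequality then gives $W(\Psi,F)\le\Wbar(\by,F)$.

\section{Bidding under ROI and Budget Constraints}

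We recall the algorithm of LPSZ (their Algorithm~2). It keeps one multiplier per constraint and bids according to the larger one.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
{\bf Algorithm 1} (agent $k$, with learning rates $\eta_{k,R},\eta_{k,B}>0$).

Start from $\mu^R_{k,1}=\gamma_k-1$ and $\mu^B_{k,1}=\vbar/\rho_k-1$. In each round $t=1,\dots,T$:
\begin{enumerate}
\item Let $\mu_{k,t}=\max\{\mu^R_{k,t},\,\mu^B_{k,t},\,0\}$ and bid $b_{k,t}=v_{k,t}/(1+\mu_{k,t})$.
\item Given the outcome $(x_{k,t},p_{k,t})$, set
\[
\mu^R_{k,t+1}=\mu^R_{k,t}+\eta_{k,R}\,(\gamma_kp_{k,t}-v_{k,t}x_{k,t}),
\qquad
\mu^B_{k,t+1}=\mu^B_{k,t}+\eta_{k,B}\,(p_{k,t}-\rho_k).
\]
\end{enumerate}
\end{minipage}}
\end{center}

Define the \emph{start-up cost} of agent $k$ as
\[
D_k=\frac{(\vbar/\rho_k-\gamma_k)^+}{\eta_{k,B}}.
\]
This is the amount of underspending that brings the budget multiplier down to $\gamma_k-1$. The next lemma contains everything we need about the algorithm. We prove it in Section~\ref{sec:proof}.

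\begin{lemma}\label{lem:alg}
Suppose agent $k$ runs Algorithm~1 with $\eta_{k,R}\le1/\vbar$ and $\eta_{k,B}\le1/\rho_k$ in an auction satisfying \eqref{eq:IR}. Then, on every realization:
\begin{itemize}
\item[(a)] $P_{k,t}\le\min\{\rho_kt,\,V_{k,t}\}$ for all $0\le t\le T$;
\item[(b)] $b_{k,t}\ge v_{k,t}/\gamma_k$ in every round $t$ such that $P_{k,t-1}\le\rho_k(t-1)-D_k$.
\end{itemize}
\end{lemma}

\subsection{Liquid Welfare Guarantee}

\begin{theorem}\label{thm:main}
Consider any core auction and any distribution $F$. Let every agent $k$ run Algorithm~1 with $\eta_{k,R}\le1/\vbar$ and $\eta_{k,B}\le1/\rho_k$. Then, for every allocation rule $\by$,
\[
W(\Phi,F)\ \ge\ \frac12\Big(\Wbar(\by,F)-n\vbar\sqrt{T}-\sum_{k\in[n]}D_k\Big).
\]
\end{theorem}

To put this in the form stated by LPSZ, set
\[
\Lambda=\log(\vbar nT),
\qquad
\eta_k^*=\frac{\vbar}{\vbar+\rho_k}\sqrt{\frac{\Lambda}{T}},
\]
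and assume $\Lambda\ge1$, as their asymptotic notation presumes. Their hypothesis is $\max\{\eta_{k,R},\eta_{k,B}\}\le\eta^*_k$, and their additive error is $O(n\vbar\sqrt{T\Lambda})$.

\begin{corollary}[the LPSZ bound]\label{cor:lpsz}
Consider any core auction, any $F$, and any $c>0$. Let every agent $k$ run Algorithm~1 with $\max\{\eta_{k,R},\eta_{k,B}\}\le\eta_k^*$ and $\eta_{k,B}\ge c\,\eta_k^*/\Lambda$. Then, for every allocation rule $\by$,
\begin{equation}\label{eq:lpsz}
W(\Phi,F)\ \ge\ \tfrac12\,\Wbar(\by,F)-C\,n\vbar\sqrt{T\log(\vbar nT)},
\end{equation}
where $C=\frac12\max_k\max\{\rho_k,\ 1+1/(c\rho_k)\}$.
\end{corollary}

When $\eta_{k,B}=\eta_k^*$ and $T\ge\vbar^2\Lambda$, Theorem~\ref{thm:main} gives more. Then $D_k\le(\vbar/\rho_k)\sqrt{T/\Lambda}$, so for fixed budgets the error is $O(n\vbar\sqrt{T})$, with no logarithm.

The lower bound on $\eta_{k,B}$ in Corollary~\ref{cor:lpsz} has order $1/\sqrt{T\log T}$ when the other parameters are fixed. It does not appear in LPSZ, but it can be neither dropped nor weakened. Some dependence of $C$ on the budgets is also unavoidable. Both facts are proved in Appendix~\ref{app:lower}; neither is used in the proof of the theorem.

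\begin{proposition}\label{prop:lower}
Consider a single-item second-price auction with $n=2$ and $\vbar=\gamma_1=\gamma_2=1$.
\begin{itemize}
\item[(a)] Let $(\rho_1,\rho_2)=(\frac18,\frac14)$ and $\eta_{2,B}=o(1/\sqrt{T\log T})$, and let the other learning rates equal $\eta_k^*$. For all large $T$ there are $F$ and $\by$ such that
\[
\tfrac12\,\Wbar(\by,F)-W(\Phi,F)\ \ge\ \tfrac1{64}\min\{T,D_2\}-\tfrac12\ =\ \omega\big(\sqrt{T\log T}\big).
\]
\item[(b)] Let all learning rates equal $\eta_k^*$. For all large $T$ there are $\rho_1,\rho_2\in(0,1]$, $F$ and $\by$ such that $\frac12\Wbar(\by,F)-W(\Phi,F)\ge\frac18\,T^{3/4}\Lambda^{-1/4}$.
\end{itemize}
\end{proposition}

\xhdr{Proof intuition.}
Suppose first that every agent always bids at least its scaled value $v_{k,t}/\gamma_k$. Any part of its benchmark allocation is then either won, and counts toward $V_{k,T}$, or lost despite a bid that covers its scaled value. The core property charges the lost parts to revenue, and revenue is at most liquid welfare. This gives the factor $\frac12$. In general an agent may bid less, but by Lemma~\ref{lem:alg} it does so only when $V_{k,t-1}\ge P_{k,t-1}>\rho_k(t-1)-D_k$. At such a moment it has kept pace with the benchmark, up to $D_k$. So a lag can build up only while the agent bids high, and then only through random fluctuations of the benchmark itself.

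\section{Proof of Theorem~\ref{thm:main} (Liquid welfare)}\label{sec:proof}

Steps 1 and 3 concern a single agent, and there we omit the subscript $k$.

\xhdr{Step 1: Proof of Lemma~\ref{lem:alg}.}
Summing the updates gives
\begin{equation}\label{eq:slack}
\mu^R_{t+1}=\mu^R_1-\eta_R\,\gamma\,(V_t-P_t),
\qquad
\mu^B_{t+1}=\mu^B_1-\eta_B\,(\rho t-P_t).
\end{equation}
By \eqref{eq:IR} we have $p_t\le v_tx_t/(1+\mu_t)\le\vbar/(1+\mu_t)$. Substituting the first bound into the ROI update and the second into the budget update, we get, for $j\in\{R,B\}$,
\[
\mu^j_{t+1}\le\mu^j_t+\alpha^j_t\,(\mu^j_1-\mu_t),
\qquad\text{where}\quad
\alpha^R_t=\frac{\eta_R\,v_tx_t}{1+\mu_t},\quad
\alpha^B_t=\frac{\eta_B\,\rho}{1+\mu_t}.
\]
Both coefficients lie in $[0,1]$. Since $\mu_t\ge\mu_t^j$, it follows that $\mu^j_{t+1}\le(1-\alpha^j_t)\,\mu^j_t+\alpha^j_t\,\mu^j_1$. By induction, neither multiplier ever exceeds its initial value. By \eqref{eq:slack}, this is part (a).

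Under the hypothesis of (b), \eqref{eq:slack} gives $\mu^B_t\le\vbar/\rho-1-\eta_BD\le\gamma-1$. Also $\mu^R_t\le\gamma-1$ and $0\le\gamma-1$. Hence $1+\mu_t\le\gamma$, which proves (b).

\xhdr{Step 2: Revenue covers the losing bids.}
Write $y_{k,t}=y_k(\bv_t)$, and let
\[
L_{k,t}=\sum_{\tau\le t}b_{k,\tau}\,(y_{k,\tau}-x_{k,\tau})^+ .
\]
In each round apply \eqref{eq:core} to $S=\{k:y_{k,t}>x_{k,t}\}$. Summing over rounds and using Lemma~\ref{lem:alg}(a),
\begin{equation}\label{eq:charge}
\sum_kL_{k,T}\ \le\ \sum_kP_{k,T}\ \le\ \sum_kW_k .
\end{equation}

\xhdr{Step 3: The lag stays small.}
Fix an agent and let $Y_t=v_ty_t/\gamma\in[0,\vbar]$, so that $m=\min\{\rho,\E[Y_t]\}\in[0,\vbar]$. Define the agent's \emph{lag}
\[
Q_t=(mt-D-V_t-L_t)^+ ,
\]
and note that $Q_0=0$.
\begin{itemize}
\item If $Q_{t-1}=0$, then $Q_t\le m\le\vbar$, because $V_t+L_t$ is nondecreasing in $t$.
\item If $Q_{t-1}>0$, then $P_{t-1}\le V_{t-1}<m(t-1)-D\le\rho(t-1)-D$, so $b_t\ge v_t/\gamma$ by Lemma~\ref{lem:alg}. In round $t$, the sum $V+L$ therefore grows by at least $\frac{v_t}{\gamma}\big(x_t+(y_t-x_t)^+\big)\ge Y_t$. Hence $Q_t\le(Q_{t-1}+m-Y_t)^+$.
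\end{itemize}
As $|m-Y_t|\le\vbar$, in both cases
\[
Q_t^2\ \le\ Q_{t-1}^2+2\,Q_{t-1}\,(m-Y_t)+\vbar^2 .
\]
The variable $Y_t$ is a function of $\bv_t$, so it is independent of $Q_{t-1}$, and its mean is at least $m$. The middle term thus has nonpositive expectation. Summing over $t$ gives $\E[Q_T^2]\le\vbar^2T$, and so $\E[Q_T]\le\vbar\sqrt{T}$.

\xhdr{Step 4: Summing over agents.}
For each agent $k$, since $\rho_k\ge m_k$ and $L_{k,T}\ge0$,
\[
W_k+L_{k,T}\ \ge\ \min\{m_kT,\ V_{k,T}+L_{k,T}\}\ \ge\ m_kT-D_k-Q_{k,T}.
\]
Sum over $k$, apply \eqref{eq:charge}, and take expectations:
\[
2\,W(\Phi,F)\ \ge\ \Wbar(\by,F)-\sum_kD_k-n\vbar\sqrt{T}.
\]
This proves Theorem~\ref{thm:main}.\hfill$\square$

\begin{proof}[Proof of Corollary~\ref{cor:lpsz}]
If $T<\vbar^2\Lambda$, then $\Wbar(\by,F)\le T\sum_k\rho_k\le\vbar\sqrt{T\Lambda}\,\sum_k\rho_k$, so the right side of \eqref{eq:lpsz} is nonpositive. Otherwise $\eta_k^*\le1/(\vbar+\rho_k)$ and Theorem~\ref{thm:main} applies. Its error terms satisfy $\vbar\sqrt T\le\vbar\sqrt{T\Lambda}$ and, since $\gamma_k\ge1$,
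\[
D_k\ \le\ \frac{(\vbar-\rho_k)^+}{\rho_k}\cdot\frac{\vbar+\rho_k}{c\,\vbar}\,\sqrt{T\Lambda}\ \le\ \frac{\vbar\sqrt{T\Lambda}}{c\,\rho_k}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:general}
Steps 2--4 use the algorithm only through Lemma~\ref{lem:alg}. Theorem~\ref{thm:main} therefore holds for any online bidding algorithms that satisfy (a) and (b) with some constants $D_k\ge0$. Different agents may use different algorithms, and bids need not be linear in values.
\end{remark}

\section{Conclusions and Open Problems}

The liquid welfare guarantee of LPSZ follows from two properties of a bidder: it meets its constraints on every prefix of the rounds, and it bids at least its scaled value when it is far enough behind its spending schedule. No further information about the trajectory of the bids is needed.

By Remark~\ref{rem:general}, an algorithm designer has considerable freedom within these two properties. It would be interesting to know the best individual regret compatible with them. Algorithms that project their multipliers, such as that of \citet{BG19}, forget part of their past savings and need not satisfy Lemma~\ref{lem:alg}(b). Our proof as written does not cover them.

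\appendix

\section{Detailed Comparison to \citet{LPSZ24}}\label{app:comparison}

We refer to the November 2024 full version. The theorem is stated in its Section~5.1 and proved in its Section~6, with supporting lemmas in the appendices.

\xhdr{Feasibility.}
LPSZ prove ROI feasibility, budget feasibility and the upper bounds on the multipliers by separate inductions, each with a case analysis. By \eqref{eq:slack}, feasibility on all prefixes is equivalent to the bounds on the multipliers. Step~1 obtains both bounds from one inequality.

\xhdr{Intervals and boundary rounds.}
LPSZ compare payments with values inside each interval on which $\mu_{k,t}>\gamma_k-1$. In the round that opens such an interval, the payment can exceed the scaled value. To absorb these rounds they introduce a band below the threshold, track three sets of agents in every round, and pay an error proportional to the learning rate for each round in the band. We compare payments with values only on prefixes of the horizon, where $P_t\le V_t$ holds exactly. No boundary rounds arise, and no error term grows with the learning rate.

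\xhdr{Conditioning.}
LPSZ separate the agents whose liquid value reaches their budget, which depends on the entire run. They handle this dependence by truncating the benchmark, forming a hybrid benchmark adapted to the bids, and applying a tail bound of \citet{GLLLS23} with a union bound. In Step~2, the positive part makes the charge valid for all agents in all rounds. The budget cap enters only in the pointwise inequality of Step~4, so there is no event to condition on.

\xhdr{The initial phase.}
Each LPSZ interval begins at a round with $\mu_{k,t}\le\gamma_k-1$. If $\vbar/\rho_k>\gamma_k$, round~1 is not such a round, and the intervals omit an initial segment of the horizon. The term $D_k$ accounts for this segment.

\section{Proof of Proposition~\ref{prop:lower} (Start-up cost)}\label{app:lower}

Throughout, $T$ is large, so Lemma~\ref{lem:alg} applies and no multiplier exceeds its initial value.

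\xhdr{Part (a).}
The idea is that agent~1 saves money while agent~2 starts up, and later uses the savings to shut agent~2 out. Here $D_1=7/\eta_1^*=O(\sqrt T)$ and $D_2=3/\eta_{2,B}=\omega(\sqrt{T\log T})$. Set
\[
s=\min\{T,\lceil D_2\rceil\},
\qquad
\Delta=\sqrt{T\log T},
\qquad
a=\frac14+\frac{s}{16T}\le\frac5{16}.
\]
For large $T$ we have $s/32\ge D_1+\Delta$. Let $F$ be uniform on the profiles $(1,0)$ and $(1,a)$, and call a round with the second profile \emph{contested}. Let $\by$ give contested items to agent~2 and all others to agent~1. Then
\[
\Wbar(\by,F)=\frac T8+\frac{aT}{2}=\frac T4+\frac{s}{32}.
\]

Let $H_t$ count the contested rounds among the first $t$. The inequality of \citet{Hoeffding63} gives $\Pr[\,|H_t-t/2|>\Delta\,]\le2e^{-2\Delta^2/t}\le2/T^2$. So with probability at least $1-2/T$, we have $|H_t-t/2|\le\Delta$ for all $t\le T$. We claim that agent~1 wins every round on this event.

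Agent~1 always bids at least $\frac18$, because $1+\mu_{1,t}\le8$. For $t\le s$ we have $t-1<D_2$, so \eqref{eq:slack} gives $1+\mu_{2,t}\ge4-\eta_{2,B}(t-1)/4>3$. Agent~2 thus bids less than $a/3<\frac18$ and loses the first $s$ rounds. Now suppose agent~1 has won rounds $1,\dots,t$, where $s\le t<T$. It has paid only in contested rounds: at most $\frac18$ each up to round $s$, and at most $a$ each afterwards. Therefore
\[
P_{1,t}\ \le\ \frac{H_s}{8}+a\,(H_t-H_s)
\ \le\ \frac{s}{16}+\frac{a\,(t-s)}{2}+\Delta
\ \le\ \frac t8-\frac{s}{32}+\Delta
\ \le\ \rho_1t-D_1 .
\]
By Lemma~\ref{lem:alg}(b), agent~1 bids $1>a$ in round $t+1$ and wins. This proves the claim.

The liquid welfare is thus $T/8$ on this event, and it never exceeds $T/8+T/4$. Hence
\[
W(\Phi,F)\ \le\ \frac T8+\frac12\ =\ \frac12\,\Wbar(\by,F)-\frac{s}{64}+\frac12 ,
\]
which proves (a).

\xhdr{Part (b).}
Let $\varepsilon=\frac12(T\Lambda)^{-1/4}$ and $(\rho_1,\rho_2)=(\varepsilon,1)$, and let the value profile be $(\varepsilon,\varepsilon/4)$ in every round. Both multipliers of agent~2 start at $0$, so it always bids $\varepsilon/4$. For agent~1, \eqref{eq:slack} and $\eta_1^*\le\sqrt{\Lambda/T}$ give
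\[
1+\mu_{1,t}\ \ge\ \frac1\varepsilon-\varepsilon\sqrt{T\Lambda}\ =\ \frac{3}{4\varepsilon}\ >\ 4
\qquad\text{for all }t\le T.
\]
So agent~2 wins every round, and $W(\Phi,F)=\varepsilon T/4$. Giving every item to agent~1 yields $\Wbar(\by,F)=\varepsilon T$. The gap $\frac12\Wbar(\by,F)-W(\Phi,F)$ equals $\varepsilon T/4=\frac18\,T^{3/4}\Lambda^{-1/4}$.\hfill$\square$

\end{document}
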